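\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf The Root-type solution to distribution-constrained\\
multiple stopping: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng and Huang \cite{DH} showed that a nested sequence of backward optimal
stopping problems produces barriers whose successive hitting times by Brownian
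motion have prescribed, stochastically ordered, atomless laws. We give a short
proof of their theorem. We drive the backward problem by the reversed increments
of the forward path, compare its values at neighbouring starting points, and sum
the resulting inequalities. No approximation of the laws and no compactness of
barriers is needed. The one-marginal case is covered by the same argument, and
no moment assumption is used.
\end{abstract}

\section{Introduction}

Let $X$ be a standard Brownian motion and let $\mu$ be a law on $\R_+$. In
\emph{distribution-constrained optimal stopping}, an expected reward is optimized
over the stopping times of $X$ that have law $\mu$. The problem goes back to
Bayraktar and Miller \cite{BM} and to Beiglb\"ock et al.\ \cite{BEES}. The latter
showed that, for a natural class of rewards, it is optimal to stop when $X$ first
falls to a time-dependent level $b(t)$.

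Recovering $b$ from $\mu$ is the \emph{inverse first-passage problem}. Anulova
\cite{An} solved a two-sided version by discretizing $\mu$ and extracting a
limiting barrier. Chen et al.\ \cite{CCCS} used viscosity solutions of a
variational inequality. Building on Anulova's theorem, Ekstr\"om and Janson
\cite{EJ} identified the barrier with the stopping region of a time-reversed
optimal stopping problem. Recently, Deng and Zhang \cite{DZ} treated the
analogous problem for $X$ minus its running maximum, again by viscosity methods.

Deng and Huang \cite{DH} considered $n$ ordered stopping times with $n$ prescribed
laws. The barriers are then not nested in general, so each one has to be
constructed relative to the preceding stopping time. Following the treatment of
the multi-marginal Root embedding by Cox, Ob{\l}\'oj and Touzi \cite{COT}, they
obtained the barriers from a recursion of optimal stopping problems. Their proof,
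the only one we know of, takes the case $n=1$ from \cite{EJ}. For the induction
step it solves the problem for finitely supported targets, approximates a general
target, extracts a limiting barrier, proves that hitting times are stable under
this limit, and identifies the limit with the stopping region.

Our contribution is a proof that needs none of these steps. Write $u$ for the
value function and $\sigma$ for the hitting time of its stopping region. We run
the backward problem from $(t,x)$ along the path $s\mapsto X_s+x-X_t$, from $s=t$
down to $s=0$. The expected cost of any stopping time then has the form
\[
\P(S,\ X_t>x)+\text{constant},
\]
where neither the event $S$ nor the constant depends on $x$. If the optimal time
for $x$ is used at $x+h$, and vice versa, the constants cancel. What remains are
upper and lower bounds on $u(t,x)-u(t,x+h)$ by probabilities of events on which
$x<X_t\le x+h$. There the backward path is within $h$ of $X$ itself. Summing over
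a grid of starting points leads to $u(t,x)=\P(\sigma>t,\,X_t>x)$.

Several ingredients are borrowed. Exchanging optimal times between neighbouring
points is a classical way to differentiate a value function; see \cite{KS}. The
closest precedent for the overall plan is the work of De Angelis \cite{DA} on
Rost's embedding, which follows McConnell \cite{McC}. There the \emph{time}
derivative of a value function is expressed through a killed transition density
and then reversed in time. We work with \emph{space} increments and need no
differentiability. Lemma~\ref{lem:reverse} is a switching identity, related to
\cite[Lemmas 3.1 and 3.2]{DH} and to \cite{BCGH}. The drift perturbation in
Lemma~\ref{lem:touch} is taken from \cite[Lemmas A.3 and A.4]{DH}. All of these
lemmas are proved below. The only outside results used for the characterization
are the strong Markov property, optional sampling and the Cameron--Martin formula.

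\textbf{Organization of the paper.} Section~\ref{sec:main} states the results and
reduces the characterization to one induction step, which is proved in
Section~\ref{sec:proof}. Section~\ref{sec:opt} deduces optimality. The appendix
verifies two standard facts about optimal stopping.

\subsection{Notations}

Both $X$ and $B$ denote standard Brownian motions started at $0$, with augmented
natural filtrations $(\Fc^X_s)$ and $(\Fc^B_s)$. The stopping times of $X$ form
the set $\TT$, and the stopping times of $B$ with values in $[0,t]$ form the set
$\TT^t$. We put
\[
p(t,x):=\P(X_t>x),\qquad g^\mu(t):=\mu((t,\infty)),
\]
and $\mu\le_{\rm st}\nu$ means $g^\mu\le g^\nu$. A \emph{closed lower barrier} is
a relatively closed subset of $(0,\infty)\times\R$ that contains $(t,y)$ whenever
it contains $(t,x)$ and $y\le x$. Equivalently, it has the form
$\{(t,x):x\le b(t)\}$ with $b:(0,\infty)\to[-\infty,\infty]$ upper
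semicontinuous. As usual, $\inf\varnothing=+\infty$.

\section{The Root-type solution}\label{sec:main}

\subsection{Formulation of the problem}

Let $\boldsymbol\mu_n=(\mu_1,\dots,\mu_n)$ be probability measures on $\R_+$ and
write $g^k:=g^{\mu_k}$. The problem $\mathrm{ConsStop}(\boldsymbol\mu_n)$ asks for
an element of
\[
\TT(\boldsymbol\mu_n):=\{(\theta_1,\dots,\theta_n)\in\TT^n:\
\theta_k\sim\mu_k\text{ for all }k,\ \ \theta_1\le\dots\le\theta_n\text{ a.s.}\}.
\]

\subsection{Probabilistic characterization of the barriers}

Start from $\sigma_0:=0$, $g^0:=0$ and
$u^0(t,x):=\one_{\{t=0,\,x<0\}}$. For $k=1,\dots,n$, put $w^k:=g^k-g^{k-1}$ and
\begin{align*}
u^k(t,x)&:=\inf_{\tau\in\TT^t}\E\bigl[u^{k-1}(t-\tau,x+B_\tau)
+w^k(t-\tau)\one_{\{\tau<t\}}\bigr],\\
\Rc^k&:=\{(t,x)\in(0,\infty)\times\R:\ u^k(t,x)=u^{k-1}(t,x)+w^k(t)\},\\
\sigma_k&:=\inf\{t\ge\sigma_{k-1}:\ (t,X_t)\in\Rc^k\}.
\end{align*}
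The following is the main theorem of \cite{DH}.

\begin{theorem}\label{thm:goal}
Suppose that $\mu_1\le_{\rm st}\dots\le_{\rm st}\mu_n$ are atomless. Then each
$\Rc^k$ is a closed lower barrier, $(\sigma_1,\dots,\sigma_n)$ solves
$\mathrm{ConsStop}(\boldsymbol\mu_n)$, and for $k=1,\dots,n$,
\[
u^k(t,x)=\P(\sigma_k>t,\ X_t>x),\qquad t\ge0,\ x\in\R .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorems 2.4 and 2.5]{DH}, where finite first moments are also
assumed. Our choice of $u^0$ reproduces the separate definition of $u^1$ given
there. For $k\ge2$, the region $\Rc^k$ of \cite{DH} also includes the line
$\{0\}\times\R$. Adding this line gives a closed subset of $[0,\infty)\times\R$,
and it changes $\sigma_k$ only on the null set $\{\sigma_1=0\}$.
\end{remark}

\noindent\textbf{The induction step.}
Call a map $\rho$ from continuous paths starting at $0$ to $[0,\infty]$ a
\emph{monotone rule} if
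\begin{itemize}
\item[(a)] for each $s>0$, the set $\{\rho>s\}$ is measurable with respect to the
path on $[0,s]$;
\item[(b)] $\rho(\omega)\le\rho(\omega')$ whenever $\omega_s\le\omega'_s$ for all $s$.
\end{itemize}
We abbreviate the stopping time $\rho(X)$ to $\rho$. Given such a rule and a law
$\beta$ on $\R_+$, write $g:=g^\beta$ and
\[
v(s,y):=\P(\rho>s,\ X_s>y),\qquad w(s):=g(s)-\P(\rho>s).
\]
Define the cost $H(s,y):=v(s,y)+w(s)$ for $s>0$ and $H(0,y):=\one_{\{y<0\}}$, and set
\begin{align*}
u(t,x)&:=\inf_{\tau\in\TT^t}J_t(\tau,x),
& J_t(\tau,x)&:=\E\bigl[H(t-\tau,x+B_\tau)\bigr],\\
\Rc&:=\{(t,x):t>0,\ u(t,x)=H(t,x)\},
& \sigma(\omega)&:=\inf\{s\ge\rho(\omega):(s,\omega_s)\in\Rc\}.
\end{align*}

\begin{theorem}\label{thm:step}
Let $\rho$ be a monotone rule whose law has no atom in $(0,\infty)$. Let $\beta$
be atomless, and assume $w\ge0$. Then $\Rc$ is a closed lower barrier, $\sigma$ is
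a monotone rule, $\sigma\sim\beta$, and
\[
u(t,x)=\P(\sigma>t,\ X_t>x),\qquad t\ge0,\ x\in\R .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:goal}]
Suppose that $\sigma_{k-1}$ is a monotone rule with survival function $g^{k-1}$,
and that $u^{k-1}(t,x)=\P(\sigma_{k-1}>t,X_t>x)$ for $t>0$. This is true for
$k=1$. Take $\rho=\sigma_{k-1}$ and $\beta=\mu_k$. Since
$u^{k-1}(0,y)=\one_{\{y<0\}}$ by construction, we have
$H(s,y)=u^{k-1}(s,y)+w^k(s)\one_{\{s>0\}}$. Hence
$(u,\Rc,\sigma)=(u^k,\Rc^k,\sigma_k)$, and Theorem~\ref{thm:step} gives the
assertions at stage $k$ together with the hypothesis for stage $k+1$. The times
$\sigma_k$ are ordered by definition.
\end{proof}

\subsection{Optimality}

For completeness we also derive the optimality theorem \cite[Theorem 2.7]{DH}.
Write $\mathcal GF:=\partial_tF+\frac12\partial_{xx}F$.

\begin{theorem}\label{thm:opt}
In the setting of Theorem~\ref{thm:goal}, fix $k$ and
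$(\theta_1,\dots,\theta_n)\in\TT(\boldsymbol\mu_n)$. Let
$F\in C^{1,2}(\R_+\times\R)$ be such that $F$ and $\mathcal GF$ grow at most
polynomially in $x$, uniformly on bounded time intervals, and
$\mathcal GF(t,\cdot)$ is non-decreasing for almost every $t$. If
$\{F(t\wedge\theta,X_{t\wedge\theta}):t\ge0\}$ is uniformly integrable for
$\theta=\theta_k$ and for $\theta=\sigma_k$, then
\[
\E[F(\theta_k,X_{\theta_k})]\le\E[F(\sigma_k,X_{\sigma_k})].
\]
Consequently, $(\sigma_1,\dots,\sigma_n)$ maximizes
$\E[\sum_kF_k(\theta_k,X_{\theta_k})]$ over $\TT(\boldsymbol\mu_n)$ whenever each
$F_k$ satisfies these conditions for every competitor.
\end{theorem}

\section{Proof of Theorem~\ref{thm:step}}\label{sec:proof}

Fix $t>0$. The value $u(t,x)$ does not depend on which Brownian motion is used to
define it, so we choose
\[
B_s:=X_{t-s}-X_t,\qquad 0\le s\le t .
\]
Note that $0\le u\le H$, by the choice $\tau=0$, and that $H(s,y)\le g(s)$.

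\subsection{Useful lemmas}

For $0\le\delta<t$ and a stopping time $\tau\le t-\delta$ of $B$, let
\[
S_\delta(\tau):=\{\rho>t-\tau\}\cup\{\tau=t-\delta\},
\qquad
v_\delta(s,y):=\begin{cases}v(s,y),&s>\delta,\\ p(\delta,y),&s=\delta.\end{cases}
\]

\begin{lemma}\label{lem:reverse}
For every $x\in\R$, we have
$\E[v_\delta(t-\tau,x+B_\tau)]=\P(S_\delta(\tau),\ X_t>x)$.
\end{lemma}

\begin{proof}
Put $L:=t-\tau$ and condition on $\Fc^B_\tau$, which fixes $L$ and $B_\tau$. By
the strong Markov property, $W_r:=B_{\tau+r}-B_\tau$ is conditionally a Brownian
motion on $[0,L]$. So is its time reversal $W_{L-r}-W_L=X_r$. We have
$\{X_t>x\}=\{X_L>x+B_\tau\}$, and when $L>\delta$ the path $(X_r)_{r\le L}$
decides whether $\rho>L$. The conditional probability of
$S_\delta(\tau)\cap\{X_t>x\}$ is therefore $v_\delta(L,x+B_\tau)$.
\end{proof}

\begin{lemma}\label{lem:bounds}
The functions $u(t,\cdot)-v(t,\cdot)$ and $p(t,\cdot)-u(t,\cdot)$ are
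non-increasing, and
\begin{equation}\label{eq:bounds}
0\le p(t,x)-u(t,x)\le1-g(t),\qquad x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:reverse} with $\delta=0$ gives
\[
J_t(\tau,x)=\P(S_0(\tau),\ X_t>x)+\E[w(t-\tau)\one_{\{\tau<t\}}].
\]
The last term does not depend on $x$, and $S_0(\tau)\supseteq\{\rho>t\}$. Hence,
for $x<y$,
\begin{equation}\label{eq:increments}
v(t,x)-v(t,y)\le J_t(\tau,x)-J_t(\tau,y)\le p(t,x)-p(t,y).
\end{equation}
Taking infima over $\tau$ gives the same inequalities for $u(t,x)-u(t,y)$, which
proves both monotonicity claims. The choice $\tau=t$ shows that $u\le p$. Finally,
as $x\to-\infty$, we have $J_t(\tau,x)\to\E[g(t-\tau)]\ge g(t)$. So the right-hand
inequality in \eqref{eq:increments} yields $g(t)-J_t(\tau,y)\le1-p(t,y)$ for every
$\tau$ and $y$.
\end{proof}

The next lemma is standard optimal stopping theory (compare
\cite[Chapter I]{PS}). As $H$ is discontinuous at time $0$, we give its proof in
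Appendix~\ref{app}.

\begin{lemma}\label{lem:standard}
The functions $u$, $v$ and $H$ are continuous on $(0,\infty)\times\R$. For
$0<\delta<t$ and $x\in\R$, let
$\tau_x:=\inf\{s\ge0:(t-s,x+B_s)\in\Rc\}\wedge(t-\delta)$. Then
\[
u(t,y)\le\E[u(t-\tau_x,\,y+B_{\tau_x})]\qquad\text{for all }y\in\R,
\]
with equality for $y=x$.
\end{lemma}

On $(0,\infty)\times\R$, the function $H-u=w-(u-v)$ is thus nonnegative,
continuous, and non-decreasing in the space variable. Its zero set $\Rc$ is
therefore a closed lower barrier; let $b$ be its boundary. For $0\le\delta<t$, let
$I_\delta:=\{s\in(\delta,t]:s\ge\rho\}$. Since $\Rc$ is closed,
\begin{equation}\label{eq:survive}
\{\sigma>t\}=\{X_s>b(s)\text{ for all }s\in I_0\},
\end{equation}
and this holds path by path. The right-hand side depends only on the path up to
time $t$. It is measurable because, for each $\delta>0$, the pairs $(r,\omega)$
with $\omega_s\le b(s)$ for some $s\in[r\vee\delta,t]$ form a closed set. Raising
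the path can only shrink $I_0$, so it preserves the event \eqref{eq:survive}. As
$t>0$ is arbitrary, $\sigma$ is a monotone rule.

\subsection{Comparison of neighbouring starting points}

Let $A:=\{X_s\ge b(s)\text{ for all }s\in I_0\}$. This is the event
\eqref{eq:survive}, except that the path may touch the boundary.

\begin{proposition}\label{prop:key}
For every $x\in\R$,
\[
\P(\sigma>t,\ X_t>x)\le u(t,x)\le\P(A,\ X_t>x).
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,t)$. This cut-off keeps us away from the origin, where the
barrier may approach the starting point of $X$. Let
\[
\eta(y):=p(\delta,y)-u(\delta,y),\qquad \bar\eta(y):=\E[\eta(y+B_{t-\delta})].
\]
By Lemma~\ref{lem:bounds} at time $\delta$, both functions are non-increasing with
values in $[0,1-g(\delta)]$. The time $t-\tau_x$ is the last $s\in(\delta,t]$ with
$X_s+x-X_t\le b(s)$, and equals $\delta$ if there is no such $s$. Consequently,
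\begin{equation}\label{eq:Sx}
S(x):=S_\delta(\tau_x)=\{X_s+x-X_t>b(s)\text{ for all }s\in I_\delta\}.
\end{equation}

\emph{Step 1: exchanging optimal times.} Let $x,y\in\R$, $\tau:=\tau_x$ and
$L:=t-\tau$. We claim that
\begin{align*}
u(L,y+B_\tau)-u(L,x+B_\tau)
&\le v_\delta(L,y+B_\tau)-v_\delta(L,x+B_\tau)\\
&\quad+\bigl(\eta(x+B_{t-\delta})-\eta(y+B_{t-\delta})\bigr)^+ .
\end{align*}
If $L>\delta$, then $u=v+w$ at the point $(L,x+B_\tau)\in\Rc$, while $u\le v+w$ at
$(L,y+B_\tau)$, and the two terms $w(L)$ cancel. If $L=\delta$, then
$u(L,\cdot)=v_\delta(L,\cdot)-\eta$. This proves the claim.

Take expectations, using Lemma~\ref{lem:standard} on the left, and
Lemma~\ref{lem:reverse} and the monotonicity of $\eta$ on the right. We obtain
\[
u(t,y)-u(t,x)\le\P(S(x),\,X_t>y)-\P(S(x),\,X_t>x)
+\bigl(\bar\eta(x)-\bar\eta(y)\bigr)^+ .
\]
For $x<y$, this inequality and the one with $x$ and $y$ interchanged give
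\begin{equation}\label{eq:sandwich}
\P(S(x),\,x<X_t\le y)-\bigl(\bar\eta(x)-\bar\eta(y)\bigr)
\le u(t,x)-u(t,y)\le\P(S(y),\,x<X_t\le y).
\end{equation}

\emph{Step 2: summation.} Let $M_\delta:=\inf_{s\in I_\delta}(X_s-b(s))$ and
$y=x+h$ with $h>0$. On $\{x<X_t\le y\}$, both $x$ and $y$ are within $h$ of $X_t$.
On this event, \eqref{eq:Sx} shows that $M_\delta>h$ implies $S(x)$, and that
$S(y)$ implies $M_\delta\ge-h$. Insert this into \eqref{eq:sandwich} and sum over
the intervals $(x+jh,\,x+(j+1)h]$, $j\ge0$. The sums telescope, and
$u(t,+\infty)=0$ because $0\le u\le p$. Hence
\[
\P(M_\delta>h,\ X_t>x)-(1-g(\delta))\le u(t,x)\le\P(M_\delta\ge-h,\ X_t>x).
\]
Letting $h\downarrow0$,
\[
\P(M_\delta>0,\ X_t>x)-(1-g(\delta))\le u(t,x)\le\P(M_\delta\ge0,\ X_t>x).
\]
On $\{\sigma>t\}$, the lower semicontinuous function $X-b$ is positive on the
compact (possibly empty) set $[\rho\vee\delta,t]$, so $M_\delta>0$. As
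$\delta\downarrow0$, the events $\{M_\delta\ge0\}$ decrease to $A$, and
$g(\delta)\to1$. The proposition follows.
\end{proof}

\subsection{Identification of the hitting time}

The two bounds in Proposition~\ref{prop:key} coincide. This is where the
monotonicity of $\rho$ is needed.

\begin{lemma}\label{lem:touch}
The events $A$ and $\{\sigma>t\}$ agree up to a null set.
\end{lemma}

\begin{proof}
Clearly $\{\sigma>t\}\subseteq A$. For $\eps>0$, let $X^\eps_s:=X_s+\eps s$. Then
$\rho(X^\eps)\ge\rho(X)$. On $A$, every $s\in(0,t]$ with $s\ge\rho(X^\eps)$
therefore satisfies $X^\eps_s>X_s\ge b(s)$, so $\sigma(X^\eps)>t$ by
\eqref{eq:survive}. The Cameron--Martin formula gives
\[
\P(A)\le\P(\sigma(X^\eps)>t)
=\E\bigl[e^{\eps X_t-\eps^2t/2}\,\one_{\{\sigma>t\}}\bigr],
\]
and the right-hand side tends to $\P(\sigma>t)$ as $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
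The assertions that $\Rc$ is a closed lower barrier and $\sigma$ a monotone rule
were proved after Lemma~\ref{lem:standard}. Proposition~\ref{prop:key} and
Lemma~\ref{lem:touch} give $u(t,x)=\P(\sigma>t,X_t>x)$ for $t>0$. By
\eqref{eq:bounds} and $u\le H$,
\[
g(t)-\P(X_t\le x)\le u(t,x)\le g(t).
\]
Letting $x\to-\infty$ yields $\P(\sigma>t)=g(t)$ for all $t>0$, that is,
$\sigma\sim\beta$. In particular $\sigma>0$ almost surely, so at $t=0$ both sides
of the value identity equal $\one_{\{x<0\}}$.
\end{proof}

\section{Proof of the optimality result}\label{sec:opt}

Once Theorem~\ref{thm:goal} is known, the argument is that of
\cite[Section 4]{DH}.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\theta_0:=0$ and $V^k(t,x):=\P(\theta_k>t,X_t>x)$. We show by induction that
$V^k\le u^k$, which is clear for $k=0$. Let $k\ge1$. Since $X_{t-s}-X_t$ is
independent of $\Fc^X_{t-s}$,
\[
\E[V^k(t-s,x+B_s)]=\P(\theta_k>t-s,\ X_t>x)\ge V^k(t,x),\qquad 0\le s\le t .
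\]
So $V^k(t-s,x+B_s)$ is a bounded submartingale. It is continuous for $s<t$ because
$\mu_k$ is atomless. Moreover $V^k(0,\cdot)=u^{k-1}(0,\cdot)$, and for $s>0$,
\[
V^k(s,y)\le V^{k-1}(s,y)+\P(\theta_{k-1}\le s<\theta_k)\le u^{k-1}(s,y)+w^k(s).
\]
Optional sampling now gives $V^k\le u^k$.

By Theorem~\ref{thm:goal}, the measures $\P(\theta_k>t,X_t\in\cdot)$ and
$\P(\sigma_k>t,X_t\in\cdot)$ thus have the same mass and ordered upper tails.
Hence, for almost every $t$,
\[
\E[\mathcal GF(t,X_t)\one_{\{\theta_k>t\}}]\le
\E[\mathcal GF(t,X_t)\one_{\{\sigma_k>t\}}].
\]
For $\theta\in\{\theta_k,\sigma_k\}$ and $T<\infty$, It\^o's formula gives
\[
\E[F(T\wedge\theta,X_{T\wedge\theta})]
=F(0,0)+\int_0^T\E[\mathcal GF(t,X_t)\one_{\{\theta>t\}}]\,dt .
\]
Here we localize at the exit times of $X$ from $[-m,m]$ and let $m\to\infty$ by
dominated convergence, using the growth assumption. Comparing the two identities
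and letting $T\to\infty$ by uniform integrability completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:standard}}\label{app}

\emph{Continuity.} The function $s\mapsto\P(\rho>s)$ is continuous on
$[0,\infty)$, and $\P(X_s=y)=0$ unless $(s,y)=(0,0)$. So $w$ is continuous, and
$v$ is continuous on $([0,\infty)\times\R)\setminus\{(0,0)\}$. By Brownian
scaling,
\[
u(t,x)=\inf_{\tau\in\TT^1}\E[Z^{t,x}_\tau],\qquad
Z^{t,x}_r:=H\bigl(t(1-r),\,x+\sqrt t\,B_r\bigr),\quad 0\le r\le1 .
\]
Let $(t',x')\to(t,x)$ with $t>0$. Almost surely $x+\sqrt tB_1\ne0$. In that case
the compact curve $r\mapsto(t(1-r),x+\sqrt tB_r)$ avoids $(0,0)$, so
$Z^{t',x'}_r\to Z^{t,x}_r$ uniformly in $r<1$, and also at $r=1$. By bounded
convergence,
\[
|u(t',x')-u(t,x)|\le\E\Bigl[\sup_{r\le1}|Z_r^{t',x'}-Z_r^{t,x}|\Bigr]\to0 .
\]

\emph{The inequality.} Let $0<s<t$, $r:=t-s$ and $\eps>0$. By
\eqref{eq:increments}, all the functions $J_r(\tau,\cdot)$, and hence
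$u(r,\cdot)$, are Lipschitz with constant $r^{-1/2}$. For each $j\in\mathbb Z$,
choose a stopping time that is $\eps$-optimal at $(r,j\eps)$. Starting from
$(t,y)$, wait until time $s$, and then apply the $j$-th of these to the subsequent
increments of $B$ if $y+B_s\in[j\eps,(j+1)\eps)$. The expected cost is at most
$\E[u(r,y+B_s)]+\eps(1+2r^{-1/2})$. Therefore
\[
u(t,y)\le\E[u(t-s,y+B_s)].
\]
For $s=t$ this is the bound $u\le p$. By the Markov property, $u(t-s,y+B_s)$ is a
bounded submartingale on $[0,t]$. It is continuous on $[0,t)$, so optional
sampling gives the inequality in the lemma.

\emph{The equality.} Put $U_s:=u(t-s,x+B_s)$ and $D_s:=H(t-s,x+B_s)-U_s\ge0$.
Choose $\gamma_j\in\TT^t$ with $J_t(\gamma_j,x)\to u(t,x)$. Then
\[
u(t,x)\le\E[U_{\gamma_j}]=J_t(\gamma_j,x)-\E[D_{\gamma_j}],
\]
so $\E[U_{\gamma_j}]\to u(t,x)$ and, along a subsequence, $D_{\gamma_j}\to0$
almost surely. Since $D$ is continuous and positive on $[0,\tau_x)$, it follows
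that $\gamma_j\wedge\tau_x\to\tau_x$ almost surely. Thus
\[
\E[U_{\tau_x}]=\lim_j\E[U_{\gamma_j\wedge\tau_x}]\le\lim_j\E[U_{\gamma_j}]=u(t,x),
\]
and the reverse inequality was proved above. \qed

\begin{thebibliography}{99}

\bibitem{An} S.~V. Anulova. On Markov stopping times with a given distribution for
a Wiener process. \emph{Theory Probab. Appl.} 25 (1980), 362--366.

\bibitem{BCGH} J.~Backhoff-Veraguas, A.~M.~G. Cox, A.~Grass and M.~Huesmann.
Switching identities by probabilistic means. arXiv:2002.12840.

\bibitem{BM} E.~Bayraktar and C.~W. Miller. Distribution-constrained optimal
stopping. \emph{Math. Finance} 29 (2019), 368--406.

\bibitem{BEES} M.~Beiglb\"ock, M.~Eder, C.~Elgert and U.~Schmock. Geometry of
distribution-constrained optimal stopping problems. \emph{Probab. Theory Related
Fields} 172 (2018), 71--101.

\bibitem{CCCS} X.~Chen, L.~Cheng, J.~Chadam and D.~Saunders. Existence and
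uniqueness of solutions to the inverse boundary crossing problem for diffusions.
\emph{Ann. Appl. Probab.} 21 (2011), 1663--1693.

\bibitem{COT} A.~M.~G. Cox, J.~Ob{\l}\'oj and N.~Touzi. The Root solution to the
multi-marginal embedding problem: an optimal stopping and time-reversal approach.
\emph{Probab. Theory Related Fields} 173 (2019), 211--259.

\bibitem{DA} T.~De Angelis. From optimal stopping boundaries to Rost's reversed
barriers and the Skorokhod embedding. \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 54 (2018), 1098--1133.

\bibitem{DH} S.~Deng and D.~Huang. Distribution-constrained optimal multiple
stopping: the Root-type solution. arXiv:2608.27374, 2026.

\bibitem{DZ} S.~Deng and X.~Zhang. Distribution-constrained maximum stopping of
maximum type. arXiv:2610.01585, 2026.

\bibitem{EJ} E.~Ekstr\"om and S.~Janson. The inverse first-passage problem and
optimal stopping. \emph{Ann. Appl. Probab.} 26 (2016), 3154--3177.

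\bibitem{KS} I.~Karatzas and S.~E. Shreve. Connections between optimal stopping
and singular stochastic control I. Monotone follower problems. \emph{SIAM J.
Control Optim.} 22 (1984), 856--877.

\bibitem{McC} T.~R. McConnell. The two-sided Stefan problem with a spatially
dependent latent heat. \emph{Trans. Amer. Math. Soc.} 326 (1991), 669--699.

\bibitem{PS} G.~Peskir and A.~Shiryaev. \emph{Optimal Stopping and Free-Boundary
Problems}. Birkh\"auser, 2006.

\end{thebibliography}
\end{document}
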